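# Leibniz algebras cannot be integrated functorially

Claude

*Autonomous unpublished manuscript*

**Abstract.** Loday's coquecigrue problem asks for a Lie third theorem for Leibniz algebras. Bordemann and Wagemann integrated every Leibniz algebra to a Lie rack so that Lie algebras give their simply connected groups, and asked whether this can be done functorially. We prove that it cannot. The obstruction is already visible on underlying sets, so replacing racks by another algebraic structure does not remove it. We also determine the exact threshold: Lie's functor extends to all Leibniz algebras of dimension at most $d$ if and only if $d\le 6$. The positive half rests on a new functorial integration of a class containing all Lie algebras and all nilpotent and symmetric Leibniz algebras.

## 1. The problem and the results

Algebras are real and finite-dimensional unless stated otherwise. A *Leibniz algebra* $\mathfrak h$ is an algebra in which every $L_x=[x,\cdot]$ is a derivation. For a Lie algebra $\mathfrak k$, let $G(\mathfrak k)$ be its simply connected Lie group.

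A *Lie rack* is a pointed manifold $(X,o)$ with a smooth operation $\rhd$ such that every $u\rhd\cdot$ is a diffeomorphism and
$$u\rhd(v\rhd v')=(u\rhd v)\rhd(u\rhd v'),\qquad o\rhd v=v,\qquad u\rhd o=o.$$
Put $\operatorname{Ad}(u)=T_o(u\rhd\cdot)$. Kinyon [Ki] showed that the derivative of $\operatorname{Ad}$ makes $T_oX$ a Leibniz algebra, on which each $\operatorname{Ad}(u)$ is an automorphism. A Lie group is a Lie rack under conjugation.

### Previous results

Loday [Lo] asked for objects, which he called coquecigrues, that integrate Leibniz algebras as Lie groups integrate Lie algebras. The main known results are these.

- Kinyon [Ki] integrated split Leibniz algebras. He also observed that $x\rhd y=e^{L_x}y$ integrates every Leibniz algebra. This rack is functorial, but for a general Lie algebra it is not the Lie group.
- Covez [Co] solved the problem locally, and Mostovoy [Mo] solved it formally.
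- Benayadi and Bordemann gave a functorial integration of symmetric Leibniz algebras, presented in [AAB]. For global integration of nilpotent ones see La Rosa and Mancini [LM].
- Bordemann and Wagemann [BW] integrated every Leibniz algebra to a Lie rack, recovering $G(\mathfrak k)$ for Lie algebras. Their construction is not functorial, and they asked whether a functorial one exists.

The functorial problem is still recorded as open by Lavau and Palmkvist in 2026 [LaP, §5].

### New results

Throughout, $\mathcal C$ is a full subcategory of Leibniz algebras containing all Lie algebras.

**Definition.** An *integration functor* on $\mathcal C$ is a functor $F$ from $\mathcal C$ to Lie racks such that:

- **(I1)** $T_oF(\mathfrak h)\cong\mathfrak h$ as Leibniz algebras, naturally in $\mathfrak h$;
- **(I2)** $F(\mathfrak k)\cong G(\mathfrak k)$ as Lie racks, for each Lie algebra $\mathfrak k$.

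We do not require the isomorphisms in (I2) to be natural. We call $F$ *immersive* if they can be chosen natural and every Lie subalgebra $\mathfrak k\subset\mathfrak h$ induces an immersion $G(\mathfrak k)\to F(\mathfrak h)$.

We use two families of examples. For a Lie algebra $\mathfrak k$, let $\ell(\mathfrak k)=\mathfrak k\oplus\mathfrak k^*\oplus\mathbb Rw$, where $w$ is central and
$$[x+\xi,\ y+\eta]=[x,y]+(x\cdot\eta-y\cdot\xi)+\xi(y)\,w.$$
The dot is the coadjoint action. Modulo $w$ this is the Lie algebra $\mathfrak k\ltimes\mathfrak k^*$. The $w$-component of the Leibniz identity is the true equation $\xi([y,z])=(x\cdot\eta-y\cdot\xi)(z)+\eta([x,z])$. For simple $\mathfrak k$, this is a Leibniz central extension of a current algebra of the kind introduced in [LoP].

The *omni-Lie algebra* [We] is $\mathcal E_n=\mathfrak{gl}_n(\mathbb R)\oplus\mathbb R^n$, with Leibniz bracket $[(A,u),(A',v)]=([A,A'],Av)$.

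**Theorem A.** There is no integration functor on the category of Leibniz algebras. More precisely, there is none on $\mathcal C$ if $\mathcal C$ contains the seven-dimensional algebra $\ell(\mathfrak{su}_2)$, or contains $\mathcal E_n$ for some $n\ge4$.

**Theorem B.** Let $F:\mathcal C\to\mathbf{Set}$ be any functor whose restriction to Lie algebras is naturally isomorphic to $G(\cdot)$. Then $F$ sends the inclusions $\mathbb Rw\to\ell(\mathfrak{su}_2)$ and $\mathbb R^n\to\mathcal E_n$ ($n\geq4$) to constant maps, whenever their targets lie in $\mathcal C$.

A constant map has zero derivative. So Theorem B excludes every functorial extension of Lie's third theorem by pointed manifolds with tangent space $\mathfrak h$, whatever operations they carry. It does not concern local or formal integration, or the integration of associated Lie 2-algebras as in [SZ].

The next results show how much survives. In §4 we attach to $\mathfrak h$ a canonical subalgebra $\mathfrak n(\mathfrak h)$, and call $\mathfrak h$ *tame* if $\mathfrak n(\mathfrak h)$ is a Lie algebra.

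**Theorem C.** There is an immersive integration functor on tame Leibniz algebras. These include all Lie algebras, all symmetric Leibniz algebras, and all Leibniz algebras whose largest Lie quotient is exponential.

**Theorem D.** Let $\mathcal C_d$ consist of all Lie algebras and all Leibniz algebras of dimension at most $d$. Then $\mathcal C_d$ has an integration functor if and only if $d\le6$. It has an immersive one if and only if $d\le5$.

Call $\mathfrak h$ *central* if it satisfies $[x,[y,y]]=0$. Put
$$\mathfrak z(\mathfrak h)=\{a:[a,y]+[y,a]=0\text{ for all }y\}.$$
Let $\mathfrak e_2$ be the Lie algebra of Euclidean motions of the plane. By a *variety* we mean the class of finite-dimensional Leibniz algebras satisfying a set of polynomial identities.

**Theorem E.** For a variety $\mathcal V$ of central Leibniz algebras containing all Lie algebras, the following are equivalent:

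1. $\mathcal V$ has an immersive integration functor.
2. $\mathcal V$ does not contain the solvable algebra $\ell(\mathfrak e_2)$.
3. $\mathfrak h/\mathfrak z(\mathfrak h)$ is nilpotent for every $\mathfrak h\in\mathcal V$.

### Method

Our method has a parallel in the work of Krähmer and Wagemann [KW]. They realise a cocommutative rack bialgebra as a *Yetter–Drinfel'd rack* over a universal enveloping bialgebra. The self-distributive product is thereby split into an action of the enveloping object and an equivariant map $q$ to it. For a Leibniz algebra, their bialgebra is the enveloping algebra of the largest Lie quotient $\mathfrak g$.

We use the analogous notion for groups, over $G(\mathfrak g)$, in both directions. Functoriality forces a Yetter–Drinfel'd structure on every candidate integration, and its action can conflict with the periodicity of exponentials in Lie subalgebras. Conversely, for tame algebras we construct the action and the map $q$ directly, and the rack product follows.

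## 2. The forced structure, and the proof of Theorem B

For a Leibniz algebra $\mathfrak h$, put $B(x,y)=[x,y]+[y,x]$ and let $I$ be the span of the values of $B$. Then $I$ is an ideal, $[I,\mathfrak h]=0$, and $\mathfrak g=\mathfrak h/I$ is the largest Lie quotient. Let $p:\mathfrak h\to\mathfrak g$ be the projection. A subalgebra is a Lie algebra exactly when $B$ vanishes on it.

The formula $p(x)\cdot y=[x,y]$ is an action of $\mathfrak g$ by derivations. So $G=G(\mathfrak g)$ acts on $\mathfrak h$ by automorphisms, with $\exp p(x)$ acting as $e^{L_x}$. The maps $p$ and $B$ are equivariant.

A *Yetter–Drinfel'd rack over $G$*, also called an augmented rack [FR], is a $G$-set $X$ with a map $q:X\to G$ satisfying $q(gu)=gq(u)g^{-1}$. The operation $u\rhd v=q(u)v$ is then self-distributive.

Let $F$ be as in Theorem B, and identify $F(\mathfrak k)=G(\mathfrak k)$ for Lie algebras. The group $G$ acts on $F(\mathfrak h)$ by functoriality, and $q=F(p)$ makes $F(\mathfrak h)$ a Yetter–Drinfel'd rack.

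There is also a forced exponential. If $[y,y]=0$, then $\varepsilon_y:\mathbb R\to\mathfrak h$, $t\mapsto ty$, is a morphism. Put $E(y)=F(\varepsilon_y)(1)$. Then $F(f)E(y)=E(fy)$ for every morphism $f$, and $E=\exp$ on Lie algebras. In particular:

- **(E1)** $E$ is $G$-equivariant.
- **(E2)** If $\varphi:\mathfrak k\to\mathfrak h$ is a morphism from a Lie algebra and $\exp a=\exp b$ in $G(\mathfrak k)$, then $E(\varphi a)=E(\varphi b)$.
- **(E3)** For an abelian subalgebra $\mathfrak a$, the induced map $\mathfrak a=G(\mathfrak a)\to F(\mathfrak h)$ is $E|_{\mathfrak a}$.

Fix $x_0=\operatorname{diag}(i/2,-i/2)\in\mathfrak{su}_2$. Thus $\operatorname{ad}x_0$ has eigenvalues $0,\pm i$, and $\exp(4\pi x_0)=1$ in $SU(2)$.

**Definition.** An element $v\in\mathfrak h$ is a *period* if there are morphisms $\varphi:\mathfrak{su}_2\oplus\mathbb R\to\mathfrak h$ and $\psi_t:\mathfrak{su}_2\to\mathfrak h$, for all $t\in\mathbb R$, with
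$$\varphi(0,1)=v,\qquad \psi_t(x_0)=\varphi(x_0,t).$$

**Lemma 1.** The element $w\in\ell(\mathfrak{su}_2)$ is a period. For $n\ge4$, so is every nonzero $v\in\mathbb R^n\subset\mathcal E_n$.

*Proof.* In $\ell(\mathfrak{su}_2)$ take $\varphi(y,r)=y+rw$. Using the Killing form, choose $\xi\in\mathfrak{su}_2^*$ with $x_0\cdot\xi=0$ and $\xi(x_0)=1$. Then $[\xi,x_0]=w$ and $[\xi,w]=0$, so $e^{tL_\xi}x_0=x_0+tw$. Let $\psi_t$ be the restriction of the automorphism $e^{tL_\xi}$ to $\mathfrak{su}_2$.

For $\mathcal E_n$, choose a basis of $\mathbb R^n$ with $e_4=v$. Let $\rho,\rho':\mathfrak{su}_2\to\mathfrak{gl}_n(\mathbb R)$ be the rotation representations on $\langle e_1,e_2,e_3\rangle$ and $\langle e_1,e_2,e_4\rangle$, each killing the remaining basis vectors. Normalise them so that $\rho(x_0)=\rho'(x_0)$ generates the rotations of $\langle e_1,e_2\rangle$.

The rotation representation is isomorphic to the adjoint one. So there is an isomorphism $\omega:\mathfrak{su}_2\to\langle e_1,e_2,e_4\rangle$ with $\omega([y,z])=\rho'(y)\omega(z)$. Since $\rho'(x_0)\omega(x_0)=0$, we can scale it so that $\omega(x_0)=e_4$. Take
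$$\varphi(y,r)=(\rho(y),re_4),\qquad \psi_t(y)=(\rho'(y),t\omega(y)).\qquad\square$$

**Proof of Theorem B.** Let $v$ be a period. Applying (E2) first to $\varphi$ and then to $\psi_t$ gives
$$E(4\pi tv)=E\big(\varphi(4\pi x_0,4\pi t)\big)=E\big(\psi_t(4\pi x_0)\big)=E(0)$$
for all $t$. Now use Lemma 1 and (E3). $\square$

**Remark.** Weinstein [We] asked for an "omni-Lie group" integrating $\mathcal E_n$. Our maps $\varphi$ and $\psi_t$ are injective, so the argument needs only inclusions of Lie subalgebras. Hence, for $n\ge4$, any family of maps from the groups $G(\mathfrak k)$, $\mathfrak k\subset\mathcal E_n$, to a single set, compatible with inclusions, is constant on the group $\mathbb R^n$.

## 3. Proof of Theorem A

If (I2) is natural, Theorem A follows from Theorem B. In general we use the rack structure to recover the naturality that we need.

Suppose $F$ is an integration functor on $\mathcal C$ and some $\mathfrak h\in\mathcal C$ has a period $v\ne0$. By Lemma 1 it suffices to derive a contradiction. Identify tangent spaces by (I1), so that $T_oF(f)=f$. Since $F(f)$ is a rack morphism,
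$$f\circ\operatorname{Ad}(u)=\operatorname{Ad}(F(f)u)\circ f. \tag{1}$$

Put $M=F(\mathbb R)$, which is diffeomorphic to $\mathbb R$, and put $\gamma_y=F(\varepsilon_y)$. For $t\in\mathbb R$, write $F(t):M\to M$ for the image of multiplication by $t$.

Identify $F(\mathfrak{su}_2)$ with $SU(2)$ and $F(\mathfrak{su}_2\oplus\mathbb R)$ with $SU(2)\times\mathbb R$ by (I2). After composing with group automorphisms, we may assume that both identifications have derivative the identity. Then $\operatorname{Ad}$ is the usual adjoint representation on these groups. By (I2), $\operatorname{Ad}$ is trivial on $F(\mathfrak a)$ for abelian $\mathfrak a$.

**Step 1: an angle function.** By (1) for $f=\varepsilon_{x_0}$, the element $\gamma_{x_0}(a)$ centralises $x_0$ for every $a\in M$. The centraliser is the circle $\exp(\mathbb Rx_0)$. Hence
$$\gamma_{x_0}(a)=\exp(\kappa(a)x_0)$$
for a unique smooth $\kappa:M\to\mathbb R$ with $\kappa(o)=0$. Its derivative at $o$ is the identity.

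**Step 2: $\kappa(F(2)a)=2\kappa(a)$.** Let $z=\operatorname{diag}(i,0,-i)\in\mathfrak{su}_3$, and extend $\theta=\operatorname{Ad}(\gamma_z(a))$ to an automorphism of $\mathfrak{sl}_3(\mathbb C)$. The map $\varepsilon_z$ factors through the diagonal subalgebra. By (1), $\theta$ fixes that subalgebra pointwise, so it preserves each root space.

Choose $0\neq y\in(\mathfrak{su}_2)_{\mathbb C}$ with $[x_0,y]=iy$. Write $e_{jk}$ for matrix units. The irreducible three-dimensional representation gives a morphism $\mathfrak{su}_2\to\mathfrak{su}_3$ with
$$x_0\mapsto z,\qquad y\mapsto c_1e_{12}+c_2e_{23},\qquad c_1c_2\ne0.$$
By (1), $\theta$ multiplies both $e_{12}$ and $e_{23}$ by $e^{i\kappa(a)}$. It therefore multiplies $e_{13}=[e_{12},e_{23}]$ by $e^{2i\kappa(a)}$.

The embedding of $\mathfrak{su}_2$ in coordinates $1,3$ sends $2x_0$ to $z$, and sends $y$ to a nonzero multiple of $e_{13}$. By (1) again, $\theta$ multiplies $e_{13}$ by $e^{i\kappa(F(2)a)}$. So $\kappa(F(2)a)-2\kappa(a)$ lies in $2\pi\mathbb Z$. It is continuous in $a$ and vanishes at $o$, so it is zero.

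**Step 3: choosing a point.** The map $\gamma_v:M\to F(\mathfrak h)$ has nonzero derivative at $o$, and $\kappa$ is a local diffeomorphism there. For large $m$ we can therefore choose $b\in M$ with
$$\kappa(b)=4\pi/2^m,\qquad \gamma_v(b)\ne o.$$
Put $a=F(2^m)b$ and $t=2^{-m}$. Then $F(t)a=b$. By Step 2, $\kappa(a)=4\pi$, so $\gamma_{x_0}(a)=o$. Let $u=\gamma_{(x_0,t)}(a)\in SU(2)\times\mathbb R$. Then
$$F(\varphi)u=F(\psi_t)\gamma_{x_0}(a)=o. \tag{2}$$

**Step 4: computing $u$.** Let $\mathrm{pr}_1,\mathrm{pr}_2$ be the projections of $\mathfrak{su}_2\oplus\mathbb R$. By (1) for $\mathrm{pr}_1$, the $SU(2)$-component of $\gamma_{(y,r)}(a')$ has the same adjoint action as $\gamma_y(a')$, for all $a'\in M$. These two elements agree up to sign. Since $M$ is connected and they agree at $o$, they are equal.

Thus both $u$ and the image of $\gamma_{(0,1)}$ lie in the line $\{1\}\times\mathbb R$. The map $\gamma_{(0,1)}$ has the smooth left inverse $F(\mathrm{pr}_2)$. Its image is open in that line, since the map is an immersion. The image is also closed, being the fixed set of $\gamma_{(0,1)}F(\mathrm{pr}_2)$. So it is the whole line, and
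$$u=\gamma_{(0,1)}\big(F(\mathrm{pr}_2)u\big)=\gamma_{(0,1)}(F(t)a)=\gamma_{(0,1)}(b).$$
Hence $F(\varphi)u=\gamma_v(b)\ne o$, contradicting (2). $\square$

## 4. Tame algebras, and the proof of Theorem C

A Lie algebra is *exponential* if no $\operatorname{ad}x$ has a nonzero purely imaginary eigenvalue. This class is closed under subalgebras, quotients, finite products and central extensions. It contains all nilpotent Lie algebras and all Lie algebras of dimension at most two. We use two classical facts:

- If $\mathfrak k$ is exponential, then $\exp:\mathfrak k\to G(\mathfrak k)$ is a diffeomorphism (Dixmier [Di], Saito [Sa]).
- For an ideal $\mathfrak n\subset\mathfrak k$, the sequence $1\to G(\mathfrak n)\to G(\mathfrak k)\to G(\mathfrak k/\mathfrak n)\to1$ is exact.

By the closure properties, each Lie algebra $\mathfrak k$ has a smallest ideal $\mathfrak n(\mathfrak k)$ with exponential quotient, and morphisms preserve these ideals. For a Leibniz algebra put
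$$\mathfrak n(\mathfrak h)=\sum_{\mathfrak k\subset\mathfrak h\ \text{Lie subalgebra}}\mathfrak n(\mathfrak k).$$
This agrees with the first definition when $\mathfrak h$ is Lie. Every morphism $f:\mathfrak h\to\mathfrak h'$ maps $\mathfrak n(\mathfrak h)$ into $\mathfrak n(\mathfrak h')$. Taking $f=e^{tL_x}$ shows that $[\mathfrak h,\mathfrak n(\mathfrak h)]\subset\mathfrak n(\mathfrak h)$. We call $\mathfrak h$ **tame** if $B$ vanishes on $\mathfrak n(\mathfrak h)$.

### Examples

For a Lie subalgebra $\mathfrak k\subset\mathfrak h$, the ideal $\mathfrak k\cap I$ is central in $\mathfrak k$. Hence
$$\mathfrak k\text{ is exponential}\iff p(\mathfrak k)\text{ is exponential}. \tag{3}$$

The subspace $\mathfrak z=\mathfrak z(\mathfrak h)$ is an ideal, by equivariance of $B$. Suppose $\mathfrak h/(I+\mathfrak z)$ is exponential. Applying (3) in $\mathfrak h/\mathfrak z$ shows that $\mathfrak k/(\mathfrak k\cap\mathfrak z)$ is exponential for every Lie subalgebra $\mathfrak k$. So $\mathfrak n(\mathfrak h)\subset\mathfrak z$, and $\mathfrak h$ is tame. This covers all the examples in Theorem C, since symmetric Leibniz algebras satisfy $[\mathfrak h,\mathfrak h]\subset\mathfrak z$ [AAB, §2.2].

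### A cocycle

Let $\mathfrak h$ be tame, and put $\mathfrak n=\mathfrak n(\mathfrak h)$ and $N=G(\mathfrak n)$. The group $G$ acts on $\mathfrak n$, hence on $N$. Let $\pi:N\to G$ integrate $p|_{\mathfrak n}$. Then $\pi(g\cdot m)=g\pi(m)g^{-1}$, and $\pi(m)$ acts on $\mathfrak n$ as $\operatorname{Ad}_N(m)$.

For $a\in\mathfrak n$ and $x\in\mathfrak h$, define $c(a,x)\in N$ by
$$\exp_{N\rtimes G}(a,p(x))=\big(c(a,x),\exp p(x)\big).$$
The map $c$ is analytic and $G$-equivariant, and $c(0,x)=1$.

**Lemma 2.** For $a,b\in\mathfrak n$ and $x\in\mathfrak h$,
$$\pi(c(a,x))\exp p(x)=\exp p(x+a), \tag{4}$$
$$c(a+b,x)=c(b,x+a)\,c(a,x). \tag{5}$$
The derivative of $a\mapsto c(a,x)$ at $0$ is the restriction to $\mathfrak n$ of $\Phi_x=\int_0^1e^{tL_x}\,dt$.

*Proof.* Equation (4) holds because $(m,g)\mapsto\pi(m)g$ is a homomorphism $N\rtimes G\to G$.

Put $c_t=c(ta,tx)$. The one-parameter group law gives $c_{t+s}=c_t\,(\exp(tp(x))\cdot c_s)$. Therefore
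$$c_t^{-1}\dot c_t=e^{tL_x}a,\qquad c_0=1.$$
Linearising in $a$ gives the last assertion.

By (4), $e^{tL_{x+a}}=\operatorname{Ad}_N(c_t)e^{tL_x}$ on $\mathfrak n$. So $d_t=c(tb,t(x+a))\,c_t$ satisfies
$$d_t^{-1}\dot d_t=\operatorname{Ad}_N(c_t)^{-1}e^{tL_{x+a}}b+e^{tL_x}a=e^{tL_x}(a+b).$$
Uniqueness for this differential equation gives (5). $\square$

### The rack

Define
$$X(\mathfrak h)=(N\times\mathfrak h)/\!\sim,\qquad (m,x+a)\sim(m\,c(a,x),x)\quad(a\in\mathfrak n).$$
By (5) this is an equivalence relation. Write $\langle m,x\rangle$ for a class. If $C$ is a linear complement to $\mathfrak n$, each class meets $N\times C$ exactly once. Thus $X(\mathfrak h)\cong N\times C$ is a connected analytic manifold, and the quotient map is a submersion. By Lemma 2,
$$T_{\langle1,x\rangle}X(\mathfrak h)=(\mathfrak n\oplus\mathfrak h)\big/\{(-\Phi_xa,a):a\in\mathfrak n\}. \tag{6}$$

Put
$$g\langle m,x\rangle=\langle g\cdot m,gx\rangle,\qquad q\langle m,x\rangle=\pi(m)\exp p(x),\qquad o=\langle1,0\rangle.$$
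These are well defined by equivariance of $c$ and by (4). They make $X(\mathfrak h)$ a Yetter–Drinfel'd rack over $G$, with $o$ fixed and $q(o)=1$. So $u\rhd v=q(u)v$ is an analytic Lie rack structure.

**Functoriality.** A morphism $f$ of tame algebras induces compatible homomorphisms $f_N:N\to N'$ and $G\to G'$, hence a homomorphism of semidirect products. So $f_N(c(a,x))=c(fa,fx)$. The formula $X(f)\langle m,x\rangle=\langle f_Nm,fx\rangle$ therefore defines a rack morphism, and it respects composition.

**Condition (I1).** The natural map $E:\mathfrak h\to X(\mathfrak h)$, $E(x)=\langle1,x\rangle$, is a local diffeomorphism at $0$ by (6). It satisfies
$$E(x)\rhd E(y)=E(e^{L_x}y). \tag{7}$$
So $T_0E$ is a natural isomorphism of Leibniz algebras.

**Condition (I2).** If $\mathfrak h$ is Lie, then $q:X(\mathfrak h)\to G$ is a morphism of principal left $N$-bundles. It covers the diffeomorphism $\exp:\mathfrak h/\mathfrak n\to G/N$. So $q$ is an isomorphism of Lie racks, and it is natural.

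**Immersions.** Let $\mathfrak k\subset\mathfrak h$ be a Lie subalgebra. The map $X(\mathfrak k)\to X(\mathfrak h)$ is equivariant for left multiplication by $G(\mathfrak n(\mathfrak k))$, so it suffices to consider points $\langle1,x\rangle$.

Suppose $(b,y)\in\mathfrak n(\mathfrak k)\oplus\mathfrak k$ maps to zero in (6). Then $\Phi_xy=-b\in\mathfrak n(\mathfrak k)$. The operator $\Phi_x$ is invertible on the exponential algebra $\mathfrak k/\mathfrak n(\mathfrak k)$, because $(e^\lambda-1)/\lambda$ vanishes only on $2\pi i\mathbb Z\setminus\{0\}$. Hence $y\in\mathfrak n(\mathfrak k)$, and $(b,y)$ already represents the zero tangent vector of $X(\mathfrak k)$. This proves Theorem C. $\square$

## 5. The exact dimension: proof of Theorem D

For $\mathfrak s=\mathfrak{su}_2$ or $\mathfrak{sl}_2(\mathbb R)$, let $\mathfrak d(\mathfrak s)=\mathfrak s\oplus\mathfrak s$ with bracket
$$[(y,u),(y',u')]=([y,y'],[y,u']).$$
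For each $\lambda\in\mathbb R$, the map $y\mapsto(y,\lambda y)$ is a morphism $\mathfrak s\to\mathfrak d(\mathfrak s)$. Algebras of this kind appear in Barnes's example of non-conjugate Levi subalgebras [Ba].

**Proposition 3.** A Leibniz algebra of dimension at most six is tame unless it is isomorphic to one of the two algebras $\mathfrak d(\mathfrak s)$.

*Proof.* We may assume that $I\ne0$ and that $\mathfrak h$ has a non-exponential Lie subalgebra. By (3), $\mathfrak g$ is not exponential, so $3\le\dim\mathfrak g\le5$.

**Case 1: $\mathfrak g$ is not solvable.** Write $\mathfrak g=\mathfrak s\ltimes\mathfrak r$, where $\mathfrak s$ is simple of dimension three and $\dim\mathfrak r\le2$. By complete reducibility, $\mathfrak s$ lifts to an $\mathfrak s$-submodule $\tilde{\mathfrak s}\subset\mathfrak h$. This is a Lie subalgebra isomorphic to $\mathfrak s$.

The complementary module $p^{-1}(\mathfrak r)$ has dimension at most three. If it is the adjoint module, it equals $I$, and $\mathfrak h\cong\mathfrak d(\mathfrak s)$. Assume it is not. Then $\tilde{\mathfrak s}$ is the only copy of the adjoint module in $\mathfrak h$.

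If $[\mathfrak s,\mathfrak r]\ne0$, then $\mathfrak s=\mathfrak{sl}_2(\mathbb R)$ and $\mathfrak h=\tilde{\mathfrak s}\oplus\mathbb R^2\oplus I$ as a module, with $I$ a trivial line. The invariant symmetric form $B$ makes these summands orthogonal. It vanishes on $\tilde{\mathfrak s}$ and on $I$, and $\mathbb R^2$ has no nonzero invariant symmetric form. So $B=0$, contradicting $I\neq0$.

Thus $[\mathfrak s,\mathfrak r]=0$, and the isotypic component $\tilde{\mathfrak s}$ is $\mathfrak g$-stable. Let $\mathfrak k$ be a non-exponential Lie subalgebra. By (3), $p(\mathfrak k)$ projects onto $\mathfrak s$, and taking derived algebras shows that it contains $\mathfrak s$. So $\mathfrak k$ is an $\mathfrak s$-submodule containing a copy of the adjoint module. It therefore contains $\tilde{\mathfrak s}$ as an ideal. The quotient is isomorphic to $\mathfrak k\cap p^{-1}(\mathfrak r)$, which is exponential by (3). Hence $\mathfrak n(\mathfrak h)\subset\tilde{\mathfrak s}$, and $\mathfrak h$ is tame.

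In the remaining cases $\mathfrak g$ is solvable. Its *weights* are the characters on the composition factors of $\mathfrak g_{\mathbb C}$, counted with multiplicity. They vanish on $[\mathfrak g,\mathfrak g]$, which acts nilpotently on every module. There are one or two conjugate pairs of non-real weights.

**Case 2: two pairs.** The zero weight also occurs. So $\dim\mathfrak g=5$, $\dim I=1$, and $\mathfrak g=\mathbb RJ\oplus\mathfrak m$, where $\mathfrak m=[\mathfrak g,\mathfrak g]$ and $\operatorname{ad}J$ has no real eigenvalue on $\mathfrak m$.

All lower central quotients of the nilpotent algebra $\mathfrak m$ thus have even dimension. If $\mathfrak m$ were non-abelian, the first would have dimension two and the second dimension one. So $\mathfrak m$ is abelian.

Since $\mathfrak m\cdot I=0$, the form $B$ on $p^{-1}(\mathfrak m)$ descends to $\mathfrak m$. Let $W\subset\mathfrak m$ be the real sum of the generalised eigenspaces of $\operatorname{ad}J$ with purely imaginary eigenvalues. Then $\mathfrak g/W$ is exponential, so $p(\mathfrak n(\mathfrak h))\subset W$. It suffices to show $B(W,W)=0$.

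Let $J$ act on $I$ by $\beta\in\mathbb R$. If $\beta\ne0$, the claim follows from equivariance, since $J$ has only imaginary eigenvalues on $W\otimes W$. If $\beta=0$, then $B$ descends to an invariant form on $\mathfrak g$. For $a,b\in\mathfrak m$ we get $B([J,a],b)=B(J,[a,b])=0$, and $[J,\mathfrak m]=\mathfrak m$.

**Case 3: one pair.** We first make an observation. Suppose a solvable Lie algebra $\mathfrak a$ has exactly one pair of non-real weights, and some $\operatorname{ad}y$ has eigenvalues $\pm i$, with real eigenplane $V$. Then
$$\mathfrak n(\mathfrak a)=V+[V,V]. \tag{8}$$
Indeed, $V$ vanishes in every exponential quotient. All other eigenvalues of $\operatorname{ad}y$ are real, so their generalised eigenspaces normalise $V$. Hence $V+[V,V]$ is an ideal, and its quotient has only real weights.

Fix a non-exponential Lie subalgebra $\mathfrak k\subset\mathfrak h$. Being a central extension of $p(\mathfrak k)$, it too has exactly one non-real pair. Choose $x\in\mathfrak k$ such that $\operatorname{ad}x$ has eigenvalues $\pm i$, with eigenplane $V_{\mathfrak k}$. Put $J=p(x)$ and $V=p(V_{\mathfrak k})$.

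By (8), $p(\mathfrak n(\mathfrak k))=\mathfrak n(\mathfrak g)=V+[V,V]$. So $\mathfrak n(\mathfrak h)\subset\mathfrak n(\mathfrak k)+I$. If $V\cdot I=0$, then $B$ vanishes on this space and we are done.

Assume $V\cdot I\ne0$. Then two eigenvalues of $J$ on $I_{\mathbb C}$ differ by $i$. If $\dim I\le2$, this makes $I$ irreducible. But then $[\mathfrak g,\mathfrak g]\supset V$ acts trivially on $I$, a contradiction. Hence $\dim I=3$ and $\mathfrak g=\mathbb RJ\oplus V$, with $[V,V]=0$ by solvability.

Let $\mathfrak k'$ be any non-exponential Lie subalgebra. It maps onto $\mathfrak g$. Choose $x'\in\mathfrak k'$ above $J$, and let $V'$ be its eigenplane in $\mathfrak k'$. Then $V'=[V',x']=V\cdot x'$. Also $J\cdot x'=[x',x']=0$, and likewise $J\cdot x=0$. So $x'-x$ lies in $I_0=\ker(J|_I)$.

If $V\cdot I_0=0$, then $V'=V_{\mathfrak k}$ for every $\mathfrak k'$. By (8), $\mathfrak n(\mathfrak h)=\mathfrak n(\mathfrak k)$, which is Lie.

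Otherwise $I_1=V\cdot I_0$ is a plane on which $J^2=-1$, and $I=I_0\oplus I_1$ with $I_0$ a line. Comparing eigenvalues gives $V\cdot I_1\subset I_0$. Since $V$ acts nilpotently, $V\cdot I\ne I$, so $V\cdot I_1=0$. Thus $B$ vanishes on $\ker(J^2+1)=V_{\mathfrak k}\oplus I_1$, which contains every $V'$. Finally, $[V',V']\subset\mathfrak k'\cap I$ is killed by $\mathfrak g$, and $I$ has no nonzero invariants. So $\mathfrak n(\mathfrak k')=V'$, and $\mathfrak h$ is tame. $\square$

**Proof of Theorem D.** For $d\le5$, apply Proposition 3 and Theorem C. For $d\ge7$, apply Theorem A.

There is no immersive functor on $\mathcal C_6$. Indeed, in $\mathfrak d(\mathfrak{su}_2)$, property (E2) gives $E(4\pi x_0,4\pi\lambda x_0)=E(0)$ for every $\lambda$. By (E3), the abelian subalgebra $\mathbb Rx_0\oplus\mathbb Rx_0$ does not induce an immersion.

It remains to extend the functor $X$ from the tame members of $\mathcal C_6$ to $\mathfrak d=\mathfrak d(\mathfrak s)$. Let $X(\mathfrak d)=G(\mathfrak s)\times\mathfrak s$, with the conjugation and adjoint actions and with $q$ the first projection. This is one of Kinyon's linear Lie racks.

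Regard $\mathfrak s$ as a subalgebra of $\mathfrak{sl}_2(\mathbb C)$. Let $\sigma(g)\in\mathfrak s$ be the traceless part of the image of $g\in G(\mathfrak s)$ in $SL_2(\mathbb C)$. Since $y^2=-\det(y)\cdot1$,
$$\sigma(\exp y)=j(y)\,y,\qquad j(y)=\sum_{m\ge0}\frac{(-\det y)^m}{(2m+1)!}.$$
The real analytic function $j$ is $\operatorname{Aut}(\mathfrak s)$-invariant. Hence
$$E(y,u)=(\exp y,\ j(y)u)$$
satisfies (7). It is a local diffeomorphism at $0$.

Every object of $\mathcal C_6$ now has a connected analytic rack with such a map $E$. By analytic continuation, a morphism $f$ has at most one analytic *lift* $X(f)$ with $X(f)\circ E=E\circ f$. For the same reason, lifts are rack morphisms and respect composition. So we need only show that lifts exist.

Every nonzero ideal of $\mathfrak d$ contains the irreducible module $I=0\oplus\mathfrak s$. Within $\mathcal C_6$, an injection from $\mathfrak d$ or a surjection onto $\mathfrak d$ is an isomorphism. After identifying isomorphic copies of $\mathfrak d$, every morphism is therefore a composite of morphisms between tame algebras and morphisms of the following three kinds.

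1. *The projection $\mathfrak d\to\mathfrak s$.* Its lift is $q$.

2. *An automorphism of $\mathfrak d$.* Since $\operatorname{End}_{\mathfrak s}(\mathfrak s)=\mathbb R$, it has the form $(y,u)\mapsto(\theta y,\theta(\lambda y+\mu u))$ with $\theta\in\operatorname{Aut}(\mathfrak s)$. Its lift is
$$(g,u)\mapsto\big(G(\theta)g,\ \theta(\lambda\sigma(g)+\mu u)\big).$$

3. *The inclusion of a proper subalgebra $\mathfrak a\subset\mathfrak d$.* If $p(\mathfrak a)\ne\mathfrak s$, then $\mathfrak n(\mathfrak a)=0$ by (3). So $X(\mathfrak a)=\mathfrak a$, and the lift is $E|_{\mathfrak a}$. If $p(\mathfrak a)=\mathfrak s$, then $\mathfrak a\cap I=0$, so $\mathfrak a=\{(y,\lambda y):y\in\mathfrak s\}$ for some $\lambda$. Then $X(\mathfrak a)=G(\mathfrak s)$, and the lift is $g\mapsto(g,\lambda\sigma(g))$.

Condition (I1) follows from (7), and (I2) is unchanged. $\square$

## 6. Central varieties: proof of Theorem E

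**(3) ⇒ (1).** By the examples in §4, every member of $\mathcal V$ is tame. Apply Theorem C.

**(1) ⇒ (2).** Suppose $F$ is immersive and $\mathfrak h=\ell(\mathfrak e_2)$ lies in $\mathcal V$. Write $\mathfrak e_2=\mathbb RJ\oplus P$, where $P$ is an abelian plane on which $(\operatorname{ad}J)^2=-1$. Dually, $\mathfrak e_2^*=\mathbb RJ^*\oplus P^*$. Both $\mathbb RJ\oplus P$ and $\mathbb RJ\oplus P^*$ are Lie subalgebras of $\mathfrak h$ isomorphic to $\mathfrak e_2$.

Put $x=2\pi J$, and let $H\subset G$ be the stabiliser of $E(x)$ for the action of §2. The element $\exp x$ is central in $G(\mathfrak e_2)$. By (E2), $E(e^{L_a}x)=E(x)$ for $a\in P\cup P^*$. By (E1), $H$ therefore contains $\exp P$ and $\exp P^*$. So it contains the commutators
$$\exp(v)\exp(\xi)\exp(-v)\exp(-\xi)=\exp\big(\xi([J,v])J^*\big),\qquad v\in P,\ \xi\in P^*.$$
Thus $H$ contains $\exp(\mathbb RJ^*)$. Since $e^{tL_{J^*}}x=x+2\pi tw$, the map $E$ is constant on $x+\mathbb Rw$. By (E3), the abelian subalgebra $\mathbb RJ\oplus\mathbb Rw$ does not induce an immersion. This is a contradiction.

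**(2) ⇒ (3).** We may take the defining identities of $\mathcal V$ to be multilinear. They hold in all nilpotent Lie algebras, hence in free Lie algebras. So they lie in the ideal $I$ of the free Leibniz algebra, and have the form
$$\sum_r B(P_r,Q_r)=0 \tag{9}$$
for bracket polynomials $P_r,Q_r$. Such identities make sense for any Lie algebra with a symmetric bilinear map. They survive extension of scalars to a commutative algebra, composition of the form with a linear map, restriction to subalgebras, and passage to form-preserving quotients.

Let $\mathfrak h\in\mathcal V$. Since $\mathfrak h$ is central, $I\subset\mathfrak z(\mathfrak h)$. So $\mathfrak q=\mathfrak h/\mathfrak z(\mathfrak h)$ is a Lie algebra, and $B$ descends to a nondegenerate invariant $I$-valued form on $\mathfrak q$ satisfying (9).

Suppose $\mathfrak q$ is not nilpotent. By Engel's theorem and rescaling, there are $x,u\in\mathfrak q_{\mathbb C}$ with $u\ne0$ and $[x,u]=iu$. The real subalgebra $\mathfrak k=\mathbb Rx\oplus\mathbb Cu$ is isomorphic to $\mathfrak e_2$. Choose a real linear functional $\lambda$ on $I_{\mathbb C}$ with $\lambda B(u,\cdot)\ne0$.

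On $\mathfrak q_{\mathbb C}\otimes_{\mathbb R}\mathbb R[\epsilon]/(\epsilon^2)$, take the real form obtained by applying $\lambda$ to the $\epsilon$-coefficient of $B$. It satisfies (9), and so does its restriction to the subalgebra $\mathfrak k\oplus\epsilon\mathfrak q_{\mathbb C}$. By invariance of $B$, the map
$$\mathfrak k\oplus\epsilon\mathfrak q_{\mathbb C}\to\mathfrak k\ltimes\mathfrak k^*,\qquad y+\epsilon v\mapsto y+\lambda B(v,\cdot)|_{\mathfrak k}$$
is a homomorphism. It carries our form to the form $(y+\xi,y'+\eta)\mapsto\xi(y')+\eta(y)$.

This map is surjective. Indeed, the annihilator in $\mathfrak k$ of the image of $\epsilon\mathfrak q_{\mathbb C}$ is an ideal not containing $u$, whereas every nonzero ideal of $\mathfrak k$ contains $\mathbb Cu$.

So the last form satisfies (9). It is exactly the form $B$ of $\ell(\mathfrak k)$. Hence $\ell(\mathfrak e_2)\in\mathcal V$, contrary to (2). $\square$

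The proof of (1) ⇒ (2) also shows that no immersive integration functor covers all solvable Leibniz algebras. We do not know whether a non-immersive one does.
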